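# WILSON LOOPS ON THE SPHERE

Claude

*Autonomous unpublished manuscript*

We study the Yang–Mills measure on the two-dimensional sphere with structure group $U(N)$, $SU(N)$, $SO(N)$ or $Sp(N)$. We prove that as $N\to\infty$ the normalized Wilson loops converge to the same master field for all four families, whatever the area. This was known for $U(N)$. We then find the fluctuations. They are jointly Gaussian in the limit, with one exception: for $U(N)$ above the Douglas–Kazakov transition there is a further independent term, proportional to a winding number. The proofs rest on the determinants for nonintersecting Brownian paths on a circle or between two walls.

**1. Introduction.** A *Brownian loop* $(U(t))_{0\le t\le T}$ in a compact matrix group $G$ is Brownian motion on $G$, started at the identity and conditioned to be there again at time $T$. Here $G$ is one of the groups of $N\times N$ unitary matrices $U(N)$, $SU(N)$, $SO(N)$ and, for even $N$, $Sp(N)$. The inner product on the Lie algebra is $N\operatorname{Tr}X^*Y$ for the first two and $\frac N2\operatorname{Tr}X^*Y$ for the others. The generator is half the Laplacian, the heat kernel is $p_t$, and $\operatorname{tr}=N^{-1}\operatorname{Tr}$. A *word* of length $k$ is a product of $k$ *letters*,

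$$w=U(t_1)^{\varepsilon_1}\cdots U(t_k)^{\varepsilon_k},\qquad 0\le t_i<T,\quad \varepsilon_i=\pm1 .$$

It is a *power* if all its letters are the same.

Words describe Yang–Mills theory on a sphere of area $T$ [9, 17]. That theory attaches a random holonomy $H_\ell\in G$ to each rectifiable loop $\ell$. If a finite connected graph is drawn on the sphere, its fundamental group is generated by lassos around the faces. For a suitable choice of lassos, their holonomies are distributed as successive increments of $U$, over time intervals whose lengths are the areas of the faces. So the *Wilson loops* $\operatorname{Tr}H_\ell$ of loops in the graph are jointly distributed as traces of words.

The master field conjecture goes back to Singer [23] and is formulated for all classical groups by Dahlqvist and Lemoine [7, 8]. It says that $\operatorname{tr}H_\ell$ has a deterministic limit. For the plane this was proved by Anshelevich and Sengupta [1] and Lévy [18], and the unitary fluctuations were found by Dahlqvist [5]. For positive genus see [6–8]. The sphere is special because of the phase transition at $T=\pi^2$ discovered by Douglas and Kazakov [10]. There Dahlqvist and Norris [9] proved the conjecture for $U(N)$, and Hall [15] independently reduced that case to simple loops. We know of no proof on the sphere for the orthogonal and symplectic groups, and of no fluctuation theorem there for general loops in any of the four families.

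We prove three statements, each for every $T>0$ and all four families. Write $Y_w=\operatorname{Tr}w-\mathbb E\operatorname{Tr}w$. First, for every $p\ge1$,

$$\mathbb E|Y_w|^p\le C,\tag{1.1}$$

where $C$ depends only on $p$, $T$ and the length of $w$.

Second, for every word $w$ and every rectifiable loop $\ell$,

$$\operatorname{tr}w\to\Phi(w),\qquad \operatorname{tr}H_\ell\to\Phi(\ell)\qquad\text{in }L^2 .\tag{1.2}$$

The limits are constants that do not depend on the family, so $\Phi$ is the master field of [9]. This settles the conjecture for the sphere.

Third, jointly in distribution for any finite set of words,

$$Y_w\to\begin{cases}\mathcal G_w+i\,\omega(w)\,W_\infty,&\text{for }U(N)\text{ with }T>\pi^2,\\ \mathcal G_w,&\text{in all other cases.}\end{cases}\tag{1.3}$$

Here $\mathcal G$ is a centered Gaussian family, in general complex valued, and the $\omega(w)$ are real constants. The variable $W_\infty$ is integer valued, nonconstant and independent of $\mathcal G$. It is the limit of the winding number $W$ of $\det U(t)$, and the convergence holds jointly with that of $W$. (Liechty and Wang [21] showed that $W_\infty$ is a discrete Gaussian. That windings drive the transition was argued by Gross and Matytsin [14].) Note that (1.3) concerns loops in a finite graph, centered at their means. We do not estimate $\mathbb E\operatorname{Tr}w-N\Phi(w)$.

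The limits are expressed through the probability density $\rho\le1$ that minimizes

$$\iint\log|x-y|^{-1}\rho(x)\rho(y)\,dx\,dy+\frac T2\int x^2\rho(x)\,dx .$$

This is known explicitly [10, 19, 21]. It is even and Hölder continuous. It equals $1$ for $|x|<a$, lies strictly between $0$ and $1$ on the *bands* $a<|x|<b$, and vanishes for $|x|\ge b$. Put

$$\alpha=\frac{b-a}2,\qquad\beta=\frac{b+a}2,\qquad g(x)=\int\frac{\rho(y)\,dy}{x-y}.$$

Then $\operatorname{Re}g(x)=Tx/2$ on the closed bands. For $T\le\pi^2$ one has $a=0$ and $b=2/\sqrt T$. For $T>\pi^2$ one has $a>0$ and

$$bT=4K,\qquad 2bE=1+\alpha\beta T,\tag{1.4}$$

where $K$ and $E$ are the complete elliptic integrals of modulus $a/b$.

With $x^2=\alpha^2+\beta^2+\alpha\beta(z+z^{-1})$ and $0<|z|<1$, expand

$$\cosh q(tx-g(x))=\sum_l f_l(t,q)z^l,\qquad \frac{\sinh q(tx-g(x))}{x}=\sum_l\tilde f_l(t,q)z^l .\tag{1.5}$$

For $SO(N)$ and $Sp(N)$, and $s\le t$, we find

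$$\operatorname{Cov}\big(\operatorname{Tr}U(s)^p,\operatorname{Tr}U(t)^q\big)\to4\sum_{l\ge1}l\,f_{-l}(s,p)\,f_l(t,q).\tag{1.6}$$

For $U(N)$ with $T>\pi^2$ we find

$$\omega(U(t)^q)=\frac{2\pi}{T}\tilde f_0(t,q)=\frac{2\pi qt}{T}+O(t^2).\tag{1.7}$$

So already a small simple loop has a non-Gaussian limit. For other words, $\Phi$, $\omega$ and the covariances are given by a finite recursion.

Our starting point is the treatment of nonintersecting Brownian excursions by Tracy and Widom [25]. They collapse a product of Karlin–McGregor determinants, with all endpoints merged, into one determinant, and they find that a wall simply selects the odd orthogonal polynomials. The eigenangles of a Brownian loop in $Sp(N)$ are nonintersecting excursions in an interval, a connection with Yang–Mills theory noticed by Forrester, Majumdar and Schehr [13]; see also [22]. So the same device lets one family of polynomials serve for all the groups.

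In Section 2 we reduce words to powers. The identity used is a form of the Makeenko–Migdal equations [11, 18], and the plan of deforming a loop into a power of a simple loop comes from [9, 15]. Carrying it out on words removes the topology and gives access to all joint moments. In Section 3 we derive the determinant and express cumulants through matrix entries near the index $N$, following Breuer and Duits [3, 12]. In Section 4 we find the limits of these entries, and in Section 5 we deduce the results. The group $SU(N)$ is excluded until Section 5.4.

**2. Reduction of words to powers.**

2.1. *Time derivatives.* Let $X_a$ be an orthonormal basis of the Lie algebra, and let $\eta=0,1,-1$ for $U(N)$, $SO(N)$, $Sp(N)$, respectively. For $A,B\in G$ one has the standard identities

$$\begin{aligned}\sum_aX_aBX_a&=-\frac1N\big((\operatorname{Tr}B)I-\eta B^{-1}\big),\\ \sum_a\operatorname{Tr}(AX_a)\operatorname{Tr}(BX_a)&=-\operatorname{tr}AB+\eta^2\operatorname{tr}AB^{-1}.\end{aligned}\tag{2.1}$$

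For $U(N)$ write $\det U(t)=e^{i\xi(t)}$ with $\xi$ continuous and $\xi(0)=0$, so that $W=\xi(T)/2\pi$. The pair $(U,\xi)$ is a path in the covering group, which is isomorphic to $SU(N)\times\mathbb R$. For the other groups set $W=0$.

Let $H$ be a polynomial in $W$ and in the traces of words $v_1,\dots,v_r$. We shall differentiate $\mathbb E[\operatorname{Tr}w\cdot H]$ with respect to the times in $w$. By linearity we may take $H=H_0W^m$, with $H_0$ free of $W$. Choose $T'<T$ larger than all the times that occur. The Markov property gives

$$\mathbb E[\operatorname{Tr}w\cdot H]=\mathbb E_0F,\qquad F=\operatorname{Tr}w\cdot H_0\cdot\Theta(U(T')),$$

where $\mathbb E_0$ refers to unconditioned Brownian motion and $\Theta$ is a smooth class function. [When $m=0$ it is $p_{T-T'}/p_T(I)$. For $U(N)$ we work on the covering group. There $\Theta$ is a sum of central translates of the heat kernel, and it and its derivatives grow polynomially.]

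Regard $F$ as a function of separate variables $U_j$, one for each letter and one for the argument of $\Theta$. Order these by time and denote the order by $\prec$. In case of ties the letters of $w$ come first, in their written order. Let $D_a^j$ be the derivative in $U_j$ along $U_j\mapsto e^{\epsilon X_a}U_j$. Then

$$\frac{\partial}{\partial t_i}\mathbb E_0F=\sum_a\mathbb E_0\Big[\Big(\tfrac12D_a^i+\sum_{j\succ i}D_a^j\Big)D_a^iF\Big].\tag{2.2}$$

To see this, write each $U_j$ as a product of independent increments, later ones on the right. The expectation is $C^1$ in the durations of the increments, up to and including duration zero. Its derivative in one duration is obtained by applying half the Laplacian in that increment. For the increment ending at $U_i$, the Laplacian equals $\sum_a(\sum_{j\succeq i}D_a^j)^2$, because conjugation by the preceding variable only changes the orthonormal basis. Increasing $t_i$ lengthens this increment and shortens the next one, and the difference of the two squares gives (2.2).

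Since $U^{-1}$ is also a Brownian motion, (2.2) remains true if every $D_a^j$ is taken along $U_j\mapsto U_je^{\epsilon X_a}$. The two kinds of derivative agree on the class function $\Theta$.

2.2. *Cancellation of the end term.* Consider the gap between letters $i$ and $i+1$ of $w$. For one of the two versions of (2.2), $\varepsilon_iD_a^i$ inserts $X_a$ in this gap. The same is true of $\varepsilon_{i+1}D_a^{i+1}$, perhaps with the other version. With these choices the terms in which $\Theta$ is differentiated cancel from

$$\Big(\varepsilon_i\frac{\partial}{\partial t_i}-\varepsilon_{i+1}\frac{\partial}{\partial t_{i+1}}\Big)\mathbb E_0F .\tag{2.3}$$

Each remaining term has a second $X_a$ inserted somewhere, and (2.1) evaluates it. If the second $X_a$ is in the same gap, we get a multiple of $(1-\eta/N)\operatorname{Tr}w$. If it is in another gap of the cyclic word $w$, then $w$ is cut into two nonempty arcs $A$ and $B$, and we get a multiple of $N^{-1}\operatorname{Tr}A\operatorname{Tr}B-\eta\operatorname{tr}AB^{-1}$. If it is in $v_j$, we get normalized traces of words times $\partial_jH$, the derivative of $H$ with respect to $\operatorname{Tr}v_j$.

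Now let the times of $w$ move linearly with $s\in[0,1]$, keeping $\sum\varepsilon_it_i$ constant, and call the resulting word $w_s$. The order $\prec$ changes only finitely often, and $d/ds$ is a linear combination of the operators in (2.3). Hence, except at finitely many $s$,

$$\begin{aligned}\frac d{ds}\mathbb E[\operatorname{Tr}w_s\cdot H]={}&\mathbb E\Big[\Big(c\operatorname{Tr}w_s+\sum_{A,B}c_{AB}\frac{\operatorname{Tr}A\operatorname{Tr}B}N+\Gamma_0\Big)H\Big]\\&+\sum_{j=1}^r\mathbb E[\Gamma_j\,\partial_jH].\end{aligned}\tag{2.4}$$

The first sum is over the cuts of $w_s$, and $\Gamma_0,\dots,\Gamma_r$ are linear combinations of normalized traces of words. All coefficients are real step functions of $s$, independent of $N$. Their number and size are bounded in terms of $T$ and the lengths of the words. The functions $c$ and $c_{AB}$ depend neither on $H$ nor on the group. Also $\Gamma_0$ does not depend on $H$, and $\Gamma_j$ depends on it only through $v_j$.

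2.3. *Shortening a word.* Suppose $w$ is not a power. We choose the motion so that $w_1=w$ and $w_0$ is simpler.

If all the $\varepsilon_i$ are equal, move all the times to their average. Then $w_0$ is a power. Otherwise two neighboring letters have opposite exponents. Lower their two times at the same speed until one of them is zero. Since $U(0)=I$, that letter may be deleted, and $w_0$ is shorter than $w$.

Define the *rank* of a word to be zero for a power and the length otherwise. Then $w_0$ and all the arcs $A$, $B$ have smaller rank than $w$.

Put $e(s)=\exp\int_s^1c$. Integrating (2.4) with $H=1$ gives

$$\mathbb E\operatorname{tr}w=e(0)\,\mathbb E\operatorname{tr}w_0+\int_0^1e(s)\sum_{A,B}c_{AB}\,\mathbb E[\operatorname{tr}A\operatorname{tr}B]\,ds+O(N^{-1}).\tag{2.5}$$

For general $H$ we subtract $\mathbb EH$ times the equation for $H=1$. With $^\circ$ denoting centering, the result is

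$$\begin{aligned}\mathbb E[Y_wH]={}&e(0)\,\mathbb E[Y_{w_0}H]\\&+\int_0^1e(s)\,\mathbb E\Big[\Big(\sum_{A,B}c_{AB}\frac{\operatorname{Tr}A\operatorname{Tr}B}N+\Gamma_0\Big)^{\!\circ}H+\sum_{j=1}^r\Gamma_j\,\partial_jH\Big]ds .\end{aligned}\tag{2.6}$$

**3. The eigenangles as nonintersecting paths.**

3.1. *The determinant.* The eigenvalues of an element of $G$ are described by $n$ angles $\theta_j$. To each group we attach a lattice $\Lambda$ and a class of *admissible* degrees.

| $G$ | $n$ | $\Lambda$ | admissible degrees |
|---|---|---|---|
| $U(N)$ | $N$ | $\mathbb Z+(N-1)/2$ | all |
| $Sp(N)$ | $N/2$ | $\mathbb Z$ | odd |
| $SO(N)$, $N$ odd | $(N-1)/2$ | $\mathbb Z+1/2$ | odd |
| $SO(N)$, $N$ even | $N/2$ | $\mathbb Z$ | even |

We call the last three the *wall cases*. We have $\operatorname{Tr}U^q=\sum_j\chi_q(\theta_j)$, with $1$ added for odd orthogonal groups. Here $\chi_q(\theta)=e^{iq\theta}$ for $U(N)$ and $\chi_q(\theta)=2\cos q\theta$ in the wall cases.

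Let $\delta(\theta)$ be the Weyl denominator. Inserting Weyl's character and dimension formulas into the character expansion of $p_t$ gives

$$\delta(\theta)p_t(\theta)=\text{const}\cdot\det\Big(\sum_{\lambda\in\Lambda}\lambda^de^{-t\lambda^2/2N+i\lambda\theta_j}\Big)_{d,j},$$

where $d$ runs over the $n$ admissible degrees less than $N$. The character formula also shows that multiplication by $\delta$ turns the heat semigroup on class functions into that of $n$ independent Brownian motions of variance $t/N$, up to a scalar factor. On antisymmetric functions this semigroup acts by the Karlin–McGregor determinant [16].

Let $S$ be the shift $\varphi(\lambda)\mapsto\varphi(\lambda-1)$ of Fourier coefficients, which represents multiplication by $e^{i\theta}$. Let $Q_t$ be multiplication by $e^{-t\lambda^2/2N}$. Take $t_1\le\dots\le t_m$ and let $M_r$ represent multiplication by $1+u_r\chi_{q_r}$. We use Weyl's integration formula and then integrate out the angles, one time after another, by Andréief's identity, as in [25], Section 2. This shows that the expectation of $\prod_r\prod_j(1+u_r\chi_{q_r}(\theta_j(t_r)))$ is a constant times

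$$\det\big(\langle\lambda^d,\,Q_{T-t_m}M_mQ_{t_m-t_{m-1}}\cdots M_1Q_{t_1}\lambda^{d'}\rangle_{\ell^2(\Lambda)}\big)_{d,d'}.$$

Set $x=\lambda/N$, and work in $L^2$ of the lattice $\Lambda/N$ with weight $e^{-NTx^2/2}$. The operators $S_t=Q_t^{-1}SQ_t$ satisfy

$$S_t^q\varphi(x)=e^{qt(x-q/2N)}\varphi(x-q/N),\qquad (S_t^q)^*=S_{T-t}^{-q}.\tag{3.1}$$

They act on the span of the functions $x^je^{cx}$.

The orthonormal polynomials $\pi_j$ form a basis, and we identify operators with their matrices in it. Multiplication by $x$ is a Jacobi matrix $J$ with zero diagonal and $J_{j-1,j}=\gamma_j>0$. Let $P$ project on the $\pi_j$ with $j<N$ admissible. Fixing the constant at $u=0$, we obtain

$$\mathbb E\prod_{r=1}^m\prod_{j=1}^n\big(1+u_r\chi_{q_r}(\theta_j(t_r))\big)=\det P(I+u_mA_m)\cdots(I+u_1A_1)P,\tag{3.2}$$

the determinant being taken on the range of $P$. For $U(N)$, $A_r=S_{t_r}^{q_r}$. In the wall cases $A_r=S_{t_r}^{q_r}+S_{t_r}^{-q_r}$. This is twice the parity-preserving part of $S_{t_r}^{q_r}$, because the reflection $x\to-x$ conjugates $S_t^q$ into $S_t^{-q}$. In these cases we keep only the admissible indices.

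3.2. *The winding number.* Let $G=U(N)$ and let $\tilde p_t$ be the heat kernel of the covering group. To insert the factor $e^{-2\pi i\sigma W}$ we replace $p_t$ by

$$\sum_{l\in\mathbb Z}e^{-2\pi i\sigma l}\,\tilde p_t(U,\xi+2\pi l).$$

The expansion of this function has each character multiplied by $e^{i\sigma\xi}$. So $\Lambda$ is replaced by $\Lambda+\sigma$ and nothing else changes (compare [21]). After translating $x$ back to $\Lambda/N$ we find that inserting $e^{-2\pi i\sigma W}$ on the left of (3.2) changes the right side to

$$e^{-T\sigma^2/2}\det Pe^{-T\sigma J}\big(I+u_me^{q_mt_m\sigma/N}A_m\big)\cdots\big(I+u_1e^{q_1t_1\sigma/N}A_1\big)P .\tag{3.3}$$

At $u=0$ the determinant is the expectation of $e^{-T\sigma\sum x_j}$ in the ensemble of $N$ points of $\Lambda/N$ with weight

$$\prod_{i<j}(x_i-x_j)^2\prod_je^{-NTx_j^2/2}.\tag{3.4}$$

There $\sum x_j$ is symmetric and has variance $\gamma_N^2$. In particular the determinant is at least $1$ for real $\sigma$ and has modulus at most $1$ for imaginary $\sigma$. Therefore

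$$4\pi^2\,\mathbb EW^2=T-T^2\gamma_N^2,\qquad\mathbb Ee^{2\pi yW}\le e^{Ty^2/2},\qquad\mathbb P(W=0)\ge e^{-T/8},\tag{3.5}$$

the last by integration over $|\sigma|\le1/2$.

The first relation shows that $\gamma_N^2\le1/T$. In the variable $\lambda$ the weight depends only on $T/N$, so we may apply this with $j$ and $Tj/N$ in place of $N$ and $T$. For either lattice this gives

$$\gamma_j^2\le\frac j{NT}\qquad\text{whenever }\Lambda=\mathbb Z+(j-1)/2 .\tag{3.6}$$

3.3. *Bounds for the matrix entries.* We claim that for each $M$ and $q$ there is a $C$ such that

$$|(S_t^q)_{ij}|+|J_{ij}|\le C\,e^{C\min(i,j)/N}e^{-M|i-j|},\tag{3.7}$$

uniformly for $0\le t\le T$ and for $T$ in compact subsets of $(0,\infty)$.

Let $\varphi$ be a polynomial of degree at most $j$ and put $y=1+j/N$. Lagrange interpolation at $j+1$ consecutive lattice points $x_l\in[0,y]$ gives

$$|\varphi(x)|\le\frac{(2N(|x|+y))^j}{j!}\max_l|\varphi(x_l)|\le e^{2N(|x|+y)+NTy^2/4}\|\varphi\| .$$

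So, given $c$, there is a $C'$ such that $e^{2c|x|}|\varphi(x)|^2e^{-NTx^2/2}\le e^{-N|x|}\|\varphi\|^2$ for $|x|\ge C'y$. Summing separately over these $x$ and the others, we get

$$\|e^{c|x|}\varphi\|\le e^{C(1+j/N)}\|\varphi\|.\tag{3.8}$$

This proves (3.7) for $J$.

Next, $S_t^q\pi_j$ is a bounded multiple of $e^{qtx}\varphi$, where $\varphi(x)=\pi_j(x-q/N)$ and $\|\varphi\|\le\|e^{T|qx|/2}\pi_j\|$. Suppose $i\ge j$. In the inner product with $\pi_i$ we may drop the terms of degree less than $i-j$ from the Taylor series of $e^{qtx}$. What remains of the series is at most $e^{-M(i-j)}\exp(e^M|qtx|)$, and (3.8) gives (3.7). The case $i<j$ follows by taking adjoints in (3.1).

3.4. *Cumulants.* Let $\kappa_m(A_1,\dots,A_m)$ be the coefficient of $u_1\cdots u_m$ in the logarithm of the right side of (3.2). For $m\ge2$ it is the joint cumulant of the $\operatorname{Tr}U(t_r)^{q_r}$. Expanding $\log\det$ as the trace of a logarithm writes it as

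$$\sum_\varsigma\sum_{j_1,\dots,j_m}c\big(\varsigma,\{r:j_r<N\}\big)\,(A_{\varsigma(1)})_{j_1j_2}\cdots(A_{\varsigma(m)})_{j_mj_1},\tag{3.9}$$

where $\varsigma$ runs over the permutations fixing $1$ and the coefficients are universal.

The coefficient vanishes when no index is less than $N$, since every trace contains a $P$. For $m\ge2$ it also vanishes when all of them are. Indeed, for finite matrices and $P=I$ the logarithm has no mixed terms, while traces of products in different cyclic orders are linearly independent in large dimension.

So only index cycles that straddle $N$ contribute. By (3.7), for large $N$ the term of such a cycle is at most $C\exp(-(\max j_r-\min j_r))$. Hence the cumulants of order $m\ge2$ are bounded uniformly in $N$ and the times. *This proves* (1.1) *for powers.*

Suppose further that the entries $(A_r)_{N+i,N+j}$ converge. By dominated convergence $\kappa_m$ then converges to the sum (3.9) for the limiting doubly infinite matrices, with $0$ in place of $N$.

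We need two properties of this sum, for doubly infinite matrices whose entries decay exponentially away from the diagonal.

(a) If $m\ge2$ and either $A_1$ is upper triangular or $A_m$ is lower triangular, then $\kappa_m=0$.

(b) If $m\ge3$, interchanging $A_r$ and $A_{r+1}$ changes $\kappa_m$ by $\kappa_{m-1}(\dots,[A_r,A_{r+1}],\dots)$.

For finite matrices (a) holds because the determinant factors, and (b) holds because

$$(I+uA)(I+u'A')\equiv(I+u'A')(I+uu'[A,A'])(I+uA)$$

modulo $u^2$ and $u'^2$. The general case follows by truncating the matrices and using dominated convergence in (3.9).

Thus *for commuting matrices and $m\ge3$, the function $\kappa_m$ is symmetric and vanishes as soon as one argument is triangular.*

**4. Limits of the matrix entries.** In this section $\Lambda$ is either $\mathbb Z$ or $\mathbb Z+1/2$, all indices are kept, and the parameters may vary: $T_N\to T>0$ and $t_N\to t$. We shall show that the $\gamma_j$ near $j=N$ tend alternately to $\alpha$ and $\beta$, and we shall identify the limit of $S_t^q$.

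Asymptotics of $\gamma_N$ were obtained by Riemann–Hilbert methods in [20, 21]. We give a direct argument that covers all these sequences at once. It uses an entire function which is the limiting form of the Nekrasov equation of [2].

4.1. *Zeros of $\pi_N$.* For fixed $T$ and $\Lambda=\mathbb Z+(N-1)/2$, the empirical measure of (3.4) lies outside any given weak neighborhood of $\rho$ with probability $O(e^{-cN^2})$, for some $c>0$ [9, 19].

Translating the lattice or replacing $T$ by $T_N$ changes the weights by a factor $e^{o(N^2)}$ on the set where $\sum x_j^2\le CN$. For large $C$ this set has probability close to $1$ in either ensemble, since $\mathbb E\sum x_j^2=\operatorname{Tr}PJ^2=O(N)$. So the empirical measure still tends to $\rho$.

Its mean moments $N^{-1}\operatorname{Tr}PJ^m$ are bounded. They differ by $O(N^{-1})$ from $N^{-1}\operatorname{Tr}(PJP)^m$, the moments of the zeros of $\pi_N$. The zeros therefore have limiting density $\rho$, and for nonreal $x$

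$$\frac{\pi_N(x-1/N)}{\pi_N(x)}\to e^{-g(x)}.\tag{4.1}$$

Set $\phi(x)=Tx/2-g(x)$. We check that the boundary values of $\sinh\phi$ on the real line can vanish only at $0$, $\pm a$ and $\pm b$. On the bands they are $\pm i\sin\pi\rho$. For $x>b$ the function $\phi$ is real and increases from $\phi(b)=0$. For $0<x<a$ both boundary values equal $-\sinh\operatorname{Re}\phi$, and

$$\frac{\operatorname{Re}g(x)}x=\int_a^\infty\frac{2(1-\rho(y))}{y^2-x^2}\,dy$$

increases strictly to the value $T/2$ at $x=a$. Negative $x$ follow by symmetry.

4.2. *A commuting pair.* Shift all indices by $N$. By (3.7) we may pass to a subsequence along which $\Lambda$ and the parity of $N$ are fixed and the matrices $J$ and $S_{T_N/2}$ converge entrywise. For the rest of this section $J$, $\gamma_j$ and $S_t$ denote limits, and $V=S_{T/2}$.

The limiting entries decay faster than any exponential away from the diagonal, and limits of products are products of limits. The Taylor estimate of Section 3.3 shows that multiplication by $e^{cx}$ tends to $e^{cJ}$. Before the limit, $xS_t-S_tx=S_t/N$. Together with (3.1) this gives

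$$VJ=JV,\qquad V^*=V^{-1},\qquad S_t=e^{(t-T/2)J}V .$$

Before the limit the $(j-1,j)$ entry of $S_0$ is $-j/(N\gamma_j)$. So (3.7) shows that the limiting $\gamma_j$ are bounded below as well as above.

Consequently solutions of $J\psi=x\psi$ grow at most exponentially, locally uniformly in $x$. The matrix $V$ acts on the two-dimensional space of solutions. In the coordinates $(\psi_{j-1},\psi_j)$ its action is an entire function of $x$.

This action has determinant $1$. For if $P$ projects on the negative indices, the Wronskian of two solutions is $\psi^{\mathsf T}[J,P]\psi'$. Applying $V$ to both adds $\psi^{\mathsf T}[J,B]\psi'$, where $B=V^*PV-P$. The entries of $B$ decay faster than exponentially in $|i|+|j|$, so $J$ may be moved onto the solutions, and the added term is zero.

For nonreal $x$ let $\psi^\pm$ be the solutions that are square summable at $\pm\infty$. They are unique up to scalars, independent, and have no zero entries ([24], Chapter 2). By uniqueness they are eigenvectors of $V$.

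To find the eigenvalues, recall that before the limit $\pi_{j-1}(x)/(\gamma_j\pi_j(x))$ is a diagonal resolvent entry of a truncation of $J$. So for large $|\operatorname{Im}x|$ we have $|\pi_{j-1}/\pi_j|\le1/2$ for all $j\le N$, and $\pi_{N+j}(x)/\pi_N(x)$ tends to $\psi_j^-/\psi_0^-$. Passing to the limit in

$$\pi_N(x-1/N)=\sum_{i\le N}(S_0)_{iN}\pi_i(x)$$

and using (4.1), we get $S_0^*\psi^-=e^{-g}\psi^-$. Since the determinant is $1$, it follows that

$$V\psi^\pm=e^{\pm\phi}\psi^\pm,\qquad S_t\psi^+=e^{tx-g(x)}\psi^+ .\tag{4.2}$$

By analytic continuation this holds for all nonreal $x$.

4.3. *Determination of $J$.* Let $R=(x-J)^{-1}$ and $h_j=1+2\gamma_jR_{j-1,j}$. For $i\le j$,

$$R_{ij}=\frac{\psi_i^-\psi_j^+}{\gamma_j(\psi_j^-\psi_{j-1}^+-\psi_{j-1}^-\psi_j^+)} .$$

It follows that the involution $\psi^\pm\mapsto\pm\psi^\pm$ has, in the coordinates $(\psi_{j-1},\psi_j)$, the matrix

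$$\begin{pmatrix}h_j&-2\gamma_jR_{j-1,j-1}\\2\gamma_jR_{jj}&-h_j\end{pmatrix}.$$

Since its square is the identity,

$$h_j^2-1=4\gamma_j^2R_{j-1,j-1}R_{jj}.\tag{4.3}$$

By (4.2) the involution equals $(V-V^{-1})/(2\sinh\phi)$, and $V$ has trace $2\cosh\phi$. So $R_{jj}\sinh\phi$, $h_j\sinh\phi$ and $\sinh^2\phi$ are entire.

Let $r(x)=\sqrt{(x^2-a^2)(x^2-b^2)}\sim x^2$, cut along the bands. Both $r$ and $\sinh\phi$ change sign across the bands and are continuous across the rest of the real line. By Section 4.1, the functions $rR_{jj}$ and $rh_j$ are analytic except possibly at $0$, $\pm a$ and $\pm b$. Their squares are meromorphic, so these points are at worst poles.

The bound $\|R\|\le1/|\operatorname{Im}x|$ excludes a pole wherever $r$ vanishes, and allows at most a simple pole at $0$. Since $R_{jj}$ is odd and $h_j$ is even, expansion at infinity gives

$$rR_{jj}=x-\frac{\mu_j}x,\qquad rh_j=x^2+2\gamma_j^2-\alpha^2-\beta^2,$$

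where

$$\mu_j=\alpha^2+\beta^2-\gamma_j^2-\gamma_{j+1}^2.\tag{4.4}$$

Multiply (4.3) by $r^2$ and compare constant terms. The result is

$$(\gamma_j^2-\alpha^2)(\beta^2-\gamma_j^2)=\gamma_j^2(\mu_{j-1}+\mu_j).\tag{4.5}$$

If $a=0$ there is no pole, so all $\mu_j=0$ and all $\gamma_j=\alpha=T^{-1/2}$.

Suppose $a>0$. From (1.4),

$$\beta^2T-1=2\big((a+b)K-bE\big)>0,\qquad 1-\alpha^2T=2\big(bE-(b-a)K\big)>0,\tag{4.6}$$

since $(1-a^2/b^2)K<E<K$. Hence (3.6) gives $\gamma_j\le T^{-1/2}<\beta$ for all $j$ in one parity class.

If some $\mu_j\ne0$, then $0$ is an eigenvalue of $J$, necessarily simple. If $\psi$ is the unit eigenvector, taking residues gives $\mu_j=ab\,\psi_j^2$, which tends to zero as $j\to\pm\infty$. By (4.4) and (4.5), $\gamma_j$ then tends to $\alpha$ on the parity class just mentioned and to $\beta$ on the other, *at both ends*. But $\psi_{j+2}=-(\gamma_{j+1}/\gamma_{j+2})\psi_j$. On each parity class this factor has the same limit at both ends, of modulus different from $1$. So $\psi$ is unbounded, a contradiction.

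Thus all $\mu_j=0$, and the $\gamma_j$ alternate between $\alpha$ and $\beta$. The value $\alpha$ is taken on the class described in (3.6).

4.4. *Determination of $S_t^q$.* Let $(\tau\psi)_j=\psi_{j+2}$. This commutes with $J$, and $J^2=\alpha^2+\beta^2+\alpha\beta(\tau+\tau^{-1})$. So $\tau\psi^+=z\psi^+$, with $z$ as in (1.5), and $(\gamma_{j+1}+\gamma_j/z)\psi_{j+1}^+=x\psi_j^+$.

Replacing $x$ by $-x$ leaves $z$ fixed, multiplies $\psi_j^+$ by $(-1)^j$ and changes the sign of $tx-g(x)$. Taking even and odd parts of $S_t^q\psi^+=e^{q(tx-g)}\psi^+$ therefore gives, for every $j$,

$$\begin{aligned}\sum_l(S_t^q)_{j,j+2l}\,z^l&=\cosh q(tx-g(x)),\\ \sum_l(S_t^q)_{j,j+2l+1}\,z^l&=\Big(\gamma_{j+1}+\frac{\gamma_j}z\Big)\frac{\sinh q(tx-g(x))}x .\end{aligned}\tag{4.7}$$

The left sides are analytic for $z\ne0$, so (4.7) determines $S_t^q$. Its parity-preserving part is $\sum f_l\tau^l$, whatever the subsequence. For the lattice of $U(N)$ we have $\gamma_0=\alpha$, and the whole limit is independent of the subsequence.

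If $a=0$, then $J$ and $S_t^q$ are constant along diagonals. If $a>0$, the factors $\gamma_{j+1}+\gamma_j/z$ for the two parities of $j$ have different zeros. So $\sum\tilde f_lz^l$ converges for all $z\neq0$, and

$$S_t^q=\sum_lf_l(t,q)\,\tau^l+\sum_l\tilde f_l(t,q)\,\tau^lJ .\tag{4.8}$$

**5. Limit theorems as $N\to\infty$.**

5.1. *Powers.* By (3.2), $\mathbb E\operatorname{tr}U(t)^q$ is, up to $O(N^{-1})$, the average of $(S_t^q)_{jj}$ over the admissible $j<N$. This entry is unchanged when $(N,T,t)$ is replaced by $(j,Tj/N,tj/N)$. So if $j/N\to y\in(0,1]$, it tends by (4.7) to $f_0(yt,q)$, computed for area $yT$. This holds for either lattice and either parity. By (3.7) and bounded convergence, $\mathbb E\operatorname{tr}U(t)^q$ has a real limit that does not depend on the family.

We turn to cumulants of order $m\ge2$. They converge by Sections 3.4 and 4.4. In the wall cases the limit of $A_r$ is $2\sum_lf_l(t_r,q_r)\tau^l$. This is a sum of an upper and a lower triangular matrix, and all these parts commute. So the limiting cumulants vanish for $m\ge3$. For $m=2$ we have $\kappa_2=\operatorname{Tr}PA_2(I-P)A_1$, which gives (1.6).

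For $U(N)$ we include $W$ among the variables and use (3.3). Since $\kappa_1=O(N)$ and the higher $\kappa_m$ are bounded, the factors $e^{qt\sigma/N}$ contribute convergent terms to the covariances and $O(N^{-1})$ to the higher cumulants. The factor $e^{-T\sigma^2/2}$ affects only the variance of $W$. So all joint cumulants of order $m\ge2$ converge. For $m\ge3$ they are computed by letting $J$ stand for the variable $2\pi iW/T$.

If $T\le\pi^2$, all the limiting matrices are constant along diagonals, and the cumulants of order $m\ge3$ vanish as before. Moreover $W\to0$, by (3.5) and $\gamma_N^2\to1/T$.

If $T>\pi^2$, the terms of (4.8) commute, and all except $\tilde f_0J$ are triangular. So for $m\ge3$ we may replace $S_t^q$ by $\tilde f_0J$. This amounts to replacing $\operatorname{Tr}U(t)^q$ by $i\omega W$, with $\omega=2\pi\tilde f_0/T$.

By the exponential bound in (3.5), $W$ has a limit $W_\infty$ in distribution. Its variance is $(T-T^2\alpha^2)/4\pi^2$, which is positive by (4.6).

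To get the expansion in (1.7), observe that at $t=0$ the second function in (1.5) and its $t$-derivative are $-x^{-1}\sinh qg$ and $q\cosh qg$. These are analytic at $z=0$, with values $0$ and $q$.

Set $\omega=0$ and $W_\infty=0$ in the remaining cases. We have proved the following statement when all the words are powers.

(5.1) *Every joint cumulant of order $m\ge2$ of variables $Y_w$ and copies of $W$ converges. For $m\ge3$ the limit is obtained by replacing each $Y_w$ by $i\omega(w)W_\infty$ and $W$ by $W_\infty$.*

5.2. *Moment bounds and the master field.* We prove (1.1) by induction on the length, the case of powers being known. We have

$$N^{-1}\operatorname{Tr}A\operatorname{Tr}B=\text{const}+(\mathbb E\operatorname{tr}A)\,Y_B+(\operatorname{tr}B)\,Y_A,\tag{5.2}$$

and normalized traces have modulus at most $1$. So by the induction hypothesis $Y_{w_0}$ and the centered expression in (2.6) are bounded in every $L^p$, uniformly in $s$. The $\Gamma_j$ are bounded.

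Since $\overline{Y_w}=Y_{w^{-1}}$, we may take $H=Y_w^{p-1}\overline{Y_w}{}^{\,p}$ in (2.6), with $p$ a positive integer. With $y=\|Y_w\|_{2p}$, Hölder's inequality gives

$$y^{2p}\le Cy^{2p-1}+Cy^{2p-2}.$$

So $y$ is bounded, which is (1.1).

It follows that $\mathbb E[\operatorname{tr}A\operatorname{tr}B]=\mathbb E\operatorname{tr}A\;\mathbb E\operatorname{tr}B+O(N^{-2})$. By (2.5), induction on the rank and bounded convergence, $\mathbb E\operatorname{tr}w$ tends to

$$\Phi(w)=e(0)\Phi(w_0)+\int_0^1e(s)\sum_{A,B}c_{AB}\,\Phi(A)\Phi(B)\,ds .$$

Neither this recursion nor its initial values depend on the family. With (1.1), this proves (1.2) for words.

5.3. *Fluctuations.* For a word that is not a power, define

$$Z_w=Y_w-e(0)Y_{w_0}-\int_0^1e(s)\sum_{A,B}c_{AB}\big(\Phi(A)Y_B+\Phi(B)Y_A\big)\,ds\tag{5.3}$$

and, recursively,

$$\omega(w)=e(0)\omega(w_0)+\int_0^1e(s)\sum_{A,B}c_{AB}\big(\Phi(A)\omega(B)+\Phi(B)\omega(A)\big)\,ds .$$

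Fix $s$. By Section 5.2, the following hold in every $L^p$: the centered form of (5.2) is $\Phi(A)Y_B+\Phi(B)Y_A+o(1)$, the variable $\Gamma_0^\circ$ tends to zero, and each $\Gamma_j$ tends to a constant. All the errors are bounded uniformly in $s$.

Let each of $y_1,\dots,y_r$ be either $W$ or a variable $Y_v$, and take $H=y_1\cdots y_r$ in (2.6). We get

$$\mathbb E[Z_w\,y_1\cdots y_r]=\sum_jC_j\,\mathbb E\prod_{l\ne j}y_l+o(1),\tag{5.4}$$

where $C_j$ depends only on $w$ and on which variable $y_j$ is. (It is zero for $W$.) On the other hand, since $Z_w$ is centered,

$$\mathbb E[Z_w\,y_1\cdots y_r]=\sum_{\emptyset\ne I\subset\{1,\dots,r\}}\operatorname{cum}\big(Z_w,(y_j)_{j\in I}\big)\,\mathbb E\prod_{l\notin I}y_l .$$

Comparing the two, by induction on $r$, we see that $\operatorname{cum}(Z_w,y_j)\to C_j$ and that $\operatorname{cum}(Z_w,y_1,\dots,y_r)\to0$ for $r\ge2$.

Now (5.1) follows for all words by induction on the sum of their ranks. Indeed, (5.3) expresses $Y_w$ through $Z_w$ and words of smaller rank, and (1.1) allows us to take the limit under the integral.

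Put $Y_w'=Y_w-i\omega(w)W$. By (5.1) and its complex conjugate, a joint cumulant of order at least $3$ tends to zero if one argument is some $Y'_w$ or its conjugate. So the limiting moments of the real and imaginary parts of the $Y'_w$ are Gaussian, and those of $W$ are sub-Gaussian by (3.5). The joint moments therefore determine a limit law. Its characteristic function has the form

$$\exp\big(-Q(u)/2-\sigma L(u)\big)\,\mathbb Ee^{i\sigma W_\infty},$$

where $u$ is dual to the $Y'_w$, $\sigma$ is dual to $W$, and $Q$ and $L$ are real quadratic and linear forms. Since $W$ is an integer, this function has period $2\pi$ in $\sigma$, which forces $L=0$. So the $Y'_w$ tend to a Gaussian family independent of $W_\infty$, and (1.3) is proved.

5.4. *The special unitary group.* Condition the loop in $U(N)$ on $W=0$. It then lifts to a Brownian loop in $SU(N)\times\mathbb R$. That is,

$$U(t)=e^{i\xi(t)/N}U'(t),$$

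where $U'$ is the Brownian loop in $SU(N)$ and $\xi$ is an independent standard Brownian bridge. If $w'$ is the word in $U'$ corresponding to $w$, then

$$\operatorname{Tr}w=e^{i\xi_w/N}\operatorname{Tr}w',\qquad\xi_w=\sum_i\varepsilon_i\xi(t_i).$$

Thus $|\operatorname{Tr}w-\operatorname{Tr}w'|\le|\xi_w|$. By (3.5) the conditioning event has probability at least $e^{-T/8}$. So (1.1), and (1.2) for words, carry over to $SU(N)$.

Let $m_w$ be the unconditioned mean of $\operatorname{Tr}w$. By Section 5.3 the variables $\operatorname{Tr}w-m_w$ have a jointly Gaussian limit under the conditioning. Also

$$\operatorname{Tr}w-m_w=(\operatorname{Tr}w'-m_w)+i\Phi(w)\xi_w+o(1)$$

in probability. The first two terms on the right are independent and the second is Gaussian. Dividing characteristic functions shows that the first has a jointly Gaussian limit as well. Its moments are bounded, so we may recenter at its mean. This is (1.3) for $SU(N)$.

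5.5. *Rectifiable loops.* Piecewise geodesic loops lie in finite graphs, so (1.2) is proved for them. We pass to the general case as in [4, 9], using Lévy's extension theorem ([17], Theorem 3.3.1), which says the following.

Let $H$ be a multiplicative function from the piecewise geodesic paths on a compact Riemannian surface to a complete metric group in which translations and inversion are isometries. Suppose that $d(1,H_\ell)\le C\sqrt{\operatorname{area}D}$ for all short simple loops $\ell$ bounding a disc $D$. Then $H$ extends to all rectifiable paths, continuously for uniform convergence with fixed endpoints and converging lengths.

We apply this to the group of sequences $(g_N)$ of random matrices, with

$$d(g,g')^2=\sup_N\mathbb E\operatorname{tr}(g_N-g_N')^*(g_N-g'_N).$$

The hypothesis becomes $1-\operatorname{Re}\mathbb E\operatorname{tr}U(t)\le Ct$, uniformly in $N$. This holds because $\partial_tS_t=(J-1/2N)S_t$, whose diagonal entries of index less than $N$ are bounded by (3.7).

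For each $N$ the Yang–Mills holonomy is stochastically continuous for the same convergence of paths [17], so it agrees with the extension. Hence for rectifiable $\ell$ the variable $\operatorname{tr}H_\ell$ is approximated in $L^2$, uniformly in $N$, by those of piecewise geodesic loops. This completes the proof of (1.2).
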